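\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Error estimates and a sharp stability condition for\\ three-dimensional dislocation dynamics simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

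\begin{abstract}
Simulations of dislocation dynamics replace dislocation curves by polygons, and move the nodes with forces derived from an elastic energy which is regularized at the core radius $\e$. We bound the error of the computed trajectories. For interacting loops which glide or climb in a three-dimensional anisotropic medium, the standard nodal scheme with mesh size $h$ has error $O(h^2)$ in the maximum norm, uniformly in $\e$, on every time interval on which the line tension flow is smooth and embedded. The reference evolution contains the full nonlocal self-interaction force, and depends on the core model only through one function of the line direction. It is ill-posed, but we show that it has smooth solutions up to a residual smaller than any power of $\e$. The error estimate holds under an explicit condition on the segments, which is met whenever they are longer than a material constant times $\e$. The condition is sharp: when it is strictly violated, the scheme is nonlinearly unstable.
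\end{abstract}

\section{Introduction}

Discrete dislocation dynamics predicts the plastic flow of a metal by following its dislocation curves individually. In a widely used form of the method the curves are polygons, the force on a node is the derivative of a regularized elastic energy, and a drag law turns forces into velocities \cite{BC06,ACT07}. We know of no bound on the error of the trajectories computed in this way. It is not even evident which evolution they should be compared with. In this paper we identify this evolution, bound the error, and determine the segment lengths for which such a bound holds.

Our starting point is the work of van Meurs \cite{vM21}, which treats a fixed planar loop in an isotropic medium. It expands two models of the self-interaction force up to an error $O(\e)$, going beyond classical results such as \cite{GB76}, and shows that they differ by a local term. It also approximates these forces from a polygon with error $O(\e+h|\log\e|+h^{2/3})$. These results concern the force at one instant. We ask the corresponding questions for the motion.

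We first describe the model. Let $\T$ be a disjoint union of finitely many copies of $\R/\Z$, one for each loop. A \emph{configuration} is an embedding $\gamma:\T\to\R^3$, and a prime denotes the derivative in $u\in\T$. Each loop has a Burgers vector and a linear space $\Pi$ of admissible displacements, which is its glide plane or, if it can climb, $\R^3$. The loop lies in a translate of $\Pi$, and all velocities, variations and gradients take values in $\Pi$. The data may differ from loop to loop; we leave this out of the notation. The energy is
\begin{equation}\label{E}
E_\e(\gamma):=\frac12\iint_{\T\times\T}K_\e\big(\gamma(u)-\gamma(v)\big)[\gamma'(u),\gamma'(v)]\,du\,dv+\int_\T\chi(\gamma')\,du,
\quad K_\e(x):=\frac1\e K_1\Big(\frac x\e\Big).
\end{equation}
Here $K[p,q]=p\cdot Kq$, the matrix $K_1$ regularizes the singular kernel $K_0$ of linear elasticity, and $\chi$ is a core energy, possibly zero. The drag on a segment with end-to-end vector $p$ is a matrix $B(p)$. We assume the following.
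\begin{itemize}
\item[(A1)] $K_1$ is smooth on $\R^3$, and $K_0$ is smooth on $\R^3\setminus\{0\}$ and homogeneous of degree $-1$. Both are even, and are transposed when the two loops are exchanged. For all $j\ge0$ and $|x|\ge1$, $|D^j(K_1-K_0)(x)|\le C_j|x|^{-3-j}$.
\item[(A2)] On each loop the line energy $\psi(p):=K_0(p)[p,p]$ has positive line tension: $D^2\psi(p)$ is positive definite on $\Pi\cap p^\perp$ for all $p\in\Pi\setminus\{0\}$.
\item[(A3)] $\chi$ and $B$ are smooth and positively $1$-homogeneous on $\Pi\setminus\{0\}$, and $B(p)$ is symmetric and positive definite on $\Pi$.
\end{itemize}
Assumption (A1) holds in anisotropic elasticity if the dislocation is smeared out by an even Schwartz function \cite{CGO15,Hud18}. It also holds for the non-singular theory of \cite{CAWB06}, in which $K_1$ consists of second derivatives of $\langle x\rangle:=(1+|x|^2)^{1/2}$. In particular, the force $\cF_\e$ of \cite{vM21} is the normal force of \eqref{E} for $\Pi=\R^2$, $\chi=0$ and
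\begin{equation}\label{ex}
K_1(x)=\operatorname{diag}\Big((1-\nu)\big(\langle x\rangle^{-1}+\tfrac12\langle x\rangle^{-3}\big),\ \langle x\rangle^{-1}\Big).
\end{equation}
In an isotropic medium $\psi(p)$ is a positive multiple of $|b|^2|p|-\nu(b\cdot p)^2/|p|$, where $b$ is the Burgers vector, and (A2) holds for every Poisson ratio $\nu\in(-1,\frac12)$.

The self-interaction force is of size $\log\frac1\e$. We rescale time by this factor, and set
\[
\lambda:=\frac1{\log(1/\e)},\qquad
\cE(\gamma):=\lambda E_\e(\gamma)+\int_\T A(\gamma)\cdot\gamma',\qquad
\cL(\gamma):=\int_\T\psi(\gamma')+A(\gamma)\cdot\gamma'.
\]
The smooth vector field $A$ is the potential of an applied stress, and $\cL$ is the line tension approximation of $\cE$. We write $\nabla$ for the gradient in $L^2(\T)$. For a family of smooth functions, $f=O(a)$ means that $\|f\|_{C^m}\le C_ma$ for every $m$.

Next we describe the scheme. Let $1/h\in\N$, and put nodes $u_i=ih$ on each circle. We identify a list $X=(X_i)$ with the polygon which is affine between the nodes and satisfies $X(u_i)=X_i$. The velocity of node $i$ is
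\begin{equation}\label{Vh}
\cV_h(X)_i:=-B_h(X)_i^{-1}\,\frac1h\frac{\partial\cE(X)}{\partial X_i},\qquad
B_h(X)_i:=\frac{B(X_{i+1}-X_i)+B(X_i-X_{i-1})}{2h}.
\end{equation}
The nodes move by
\begin{equation}\label{scheme}
\frac{dX}{dt}=\cV_h(X)\qquad\text{or}\qquad
\frac{X(t+\Delta t)-X(t)}{\Delta t}=\frac{\cV_h(X(t+\Delta t))+\cV_h(X(t))}2,
\end{equation}
where we refer to the first case as $\Delta t=0$. These are the nodal force, the lumped drag law and the trapezoidal time step of \cite{ACT07}, without remeshing.

The existing theory covers other models and other schemes. In a single slip plane, level set schemes are analysed in \cite{ACMR06,For08}, and flows with a comparison principle converge to the line tension flow as $\e\to0$ \cite{DFM08,DKP21}. In three dimensions, existence is proved in \cite{Hud18} for a dissipation which also penalizes the derivative of the velocity. The line tension limit is obtained in \cite{FGW21} for simplified elasticity, either with such a dissipation or assuming that regular solutions exist. For local energies, \eqref{scheme} is a variant of Dziuk's scheme. Error estimates for this and related schemes are given in \cite{Dzi94,Dzi99,Poz07,Li20,DN21,Bai26}, and in \cite{JSZ24} for flows which are nonlocal through the perimeter. In \eqref{E}, in contrast, the nonlocal term is the principal part of the force, and its second variation has no sign.

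\subsection{The law of motion}

For a unit vector $\tau$, the regularization contributes the energy
\[
\chi_1(\tau):=\lim_{\ell\to\infty}\Big(\int_0^\ell K_1(s\tau)[\tau,\tau]\,ds-\psi(\tau)\log\ell\Big)
\]
per unit length. We extend $\chi_1$ by $1$-homogeneity, and define the renormalized energy
\begin{multline}\label{W}
W(\gamma):=\lim_{\rho\to0}\Big(\frac12\iint_{|\gamma(u)-\gamma(v)|>\rho}K_0\big(\gamma(u)-\gamma(v)\big)[\gamma'(u),\gamma'(v)]\,du\,dv-\log\frac1\rho\int_\T\psi(\gamma')\Big)\\
+\int_\T(\chi+\chi_1)(\gamma').
\end{multline}
On smooth configurations $\nabla\cE=\nabla\cL+\lambda\nabla W+O(\e^2)$; see Lemmas \ref{l:grad} and \ref{l:exp}. This counterpart of the expansion in \cite{vM21} suggests the law of motion
\begin{equation}\label{law}
\partial_t\gamma=\cV(\gamma):=\cV_0(\gamma)+\lambda\cW(\gamma),\qquad
\cV_0:=-B(\gamma')^{-1}\nabla\cL,\quad \cW:=-B(\gamma')^{-1}\nabla W.
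\end{equation}
Under \eqref{law}, a straight line has stiffness $(1-\lambda\log|k|)D^2\psi+O(\lambda)$ against waves of wave number $k$. Thus \eqref{law} is backward parabolic for $|k|\gg1/\e$, and one cannot expect to solve it exactly for smooth data. The following theorem provides a substitute.

\begin{thm}[Solutions of the law of motion]\label{t:law}
Let $\gamma^0\in C^\infty(\T\times[0,T])$ solve $\partial_t\gamma^0=\cV_0(\gamma^0)$, and let $\gamma^0(t)$ be an embedding for all $t\in[0,T]$. Then for all small $\e$ there exists $\gamma^\e\in C^\infty(\T\times[0,T])$ such that
\begin{equation}\label{sol}
\gamma^\e(0)=\gamma^0(0),\qquad \gamma^\e=\gamma^0+O(\lambda),\qquad
\partial_t\gamma^\e=\cV(\gamma^\e)+O(\e^N)\quad\text{for every }N.
\end{equation}
\end{thm}

\paragraph{Idea of the proof}
We remove the wave numbers above $\e^{-\theta}$ from the argument of $\cW$. Then $\lambda\cW$ becomes a second order operator of size $\lambda\log\e^{-\theta}=\theta$. For small $\theta$ the implicit function theorem applies, once the parametrization is fixed in the manner of \cite{DeT83}. The parameter trick of \cite{Ang90} bounds all derivatives of the solution for one and the same $\theta$. Hence the removed part is smaller than any power of $\e$.

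\paragraph{Remarks}
The time $T$ can be any time before the first singularity or collision of the line tension flow. The family $\gamma^\e$ is not unique. However, Theorem \ref{t:conv} with $h$ proportional to $\e$ shows that any two families which satisfy \eqref{sol} are within distance $C\e^2$ of each other.

\paragraph{Contribution}
Theorem \ref{t:law} turns the expansion of the force into an evolution. Discarding $W$ would leave an error of order $\lambda$, which is about $0.1$ for the realistic value $\e=10^{-4}$.

\subsection{The error of the scheme}

The condition on the mesh comes from the second variation of the energy of a straight line. With $\nabla_y$ the directional derivative along $y$, we define a symmetric form on $\Pi$ by
\begin{equation}\label{J}
J_\e(r,p)[y,y]:=\Big(\nabla_y^2K_\e[p,p]-2\nabla_y\nabla_pK_\e[p,y]+\nabla_p^2K_\e[y,y]\Big)(rp).
\end{equation}
In units in which $\e=1$, the stiffness of a line with direction $\tau$ at wave number $k$ is
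\begin{equation}\label{Lam}
\Lambda(\tau,k):=D^2\chi(\tau)+\int_0^\infty J_1(s,\tau)\Big(\frac{2\sin(ks/2)}k\Big)^2ds.
\end{equation}
For a straight polygon with segment vector $z\in\Pi\setminus\{0\}$ it is replaced by the average
\begin{equation}\label{sig}
\sigma(z,\xi):=\sum_{j\in\Z}\Big(\frac{2\sin(\xi/2)}{\xi+2\pi j}\Big)^2\Lambda\Big(\frac z{|z|},\frac{\xi+2\pi j}{|z|}\Big),\qquad 0<|\xi|\le\pi.
\end{equation}
We call $z$ \emph{stable} if $\sigma(z,\xi)$ is positive definite on $\Pi\cap z^\perp$ for all such $\xi$, and \emph{unstable} if it has a negative eigenvalue for some $\xi$. Our main result is the following; $D_h$ is the forward difference quotient on the nodes.

\begin{thm}[Error estimate]\label{t:conv}
\begin{itemize}
\item[\rm(i)] There is a constant $C_0$, which depends only on $K_1$, $\chi$ and $\Pi$, such that every $z$ with $|z|\ge C_0$ is stable.
\item[\rm(ii)] Let $\gamma^0$ be as in Theorem \ref{t:law}, and let $\gamma^\e$ satisfy \eqref{sol}. For each loop let $\cZ$ be a closed subset of $\Pi$ which consists of stable vectors, for instance $\{|z|\ge C_0\}$. For every $m\in\N$ there exist $C,N_0,h_0>0$ with the following property. Let $h\le h_0$, $0\le\Delta t\le h$ and $\e$ be such that
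\begin{equation}\label{mesh}
\frac h\e\,\partial_u\gamma^0(u,t)\in\cZ\qquad\text{for all }(u,t)\in\T\times[0,T],
\end{equation}
and let $\max_i|X_i(0)-\gamma^0(u_i,0)|\le h^{N_0}$. Then \eqref{scheme} has a solution up to time $T$ which satisfies, at all (grid) times $t\le T$,
\begin{equation}\label{err}
\max_{0\le j\le m}\max_i\big|D_h^j\big(X(t)-\gamma^\e(t)\big)(u_i)\big|\le Ch^2 .
\end{equation}
\end{itemize}
\end{thm}

The law \eqref{law} involves $K_1$ and $\chi$ only through $\chi+\chi_1$. We can therefore use the same $\gamma^\e$ for different core models, and the triangle inequality gives a dynamic version of the comparison made in \cite{vM21}.

\begin{cor}[Independence of the core model]\label{c}
Let $(K_1,\chi)$ and $(\tilde K_1,\tilde\chi)$ have the same $K_0$ and satisfy $\chi+\chi_1=\tilde\chi+\tilde\chi_1$. Let $X$ and $\tilde X$ be the corresponding solutions from Theorem \ref{t:conv} with mesh sizes $h$ and $\tilde h$, for the same $A$, $B$, $\gamma^0$ and $\e$. Then $\|X(t)-\tilde X(t)\|_{L^\infty(\T)}\le C(h^2+\tilde h^2)$ at all common times $t\le T$.
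\end{cor}

\paragraph{Idea of the proof}
The nodal force is the gradient of the energy of the inscribed polygon, averaged over all shifts of the mesh. This observation reduces second order consistency to a Taylor expansion of the energy. Following Strang \cite{Str64}, we then correct $\gamma^\e$ by $O(h^2)$ so that it satisfies the scheme up to an arbitrary power of $h$.

The main step is linear stability. The second variation of $\cE$ controls the derivative of the normal part of a perturbation only; for curve shortening flow this structure is used in \cite{Li20}. On a polygon, tangential perturbations do change the energy, and a direct bound on their effect is too large by a factor $1/h$. We recover this factor by differentiating the invariance of $\cE$ under reparametrization twice. For the normal part we prove a G\aa rding inequality with symbol $\sigma$. If $h$ is comparable to $\e$, its constant is only of order $\lambda$, and our bound allows perturbations to grow at the rate $C\log\frac1h$. The resulting loss is a fixed power of $h$, which the high order of consistency absorbs.

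\paragraph{Remarks}
First, \eqref{mesh} implies $\e\le Ch$, because $\cZ$ is closed and does not contain $0$. There is no lower bound on $\e$. The finest admissible meshes have an error $O(\e^2)$.

Second, the initial nodes are equally spaced in an arbitrary smooth parametrization. Smoothly graded meshes are thus included. The irregular meshes and $C^3$ curves which \cite{vM21} allows in the static problem are not.

Third, the time step needs no restriction of the type $\Delta t\le Ch^2$. For $\Delta t>0$ the solution in Theorem \ref{t:conv} is locally unique at each step.

\paragraph{Contribution}
As far as we know, \eqref{err} is the first error estimate for the trajectories of nodal dislocation dynamics with elastic self-interaction, even for one planar loop in an isotropic medium. It shows that the core need not be resolved to capture the nonlocal force. Corollary \ref{c} supports the practice of calibrating the core energy on straight dislocations \cite{HSRC20}: within the class \eqref{E}, this calibration fixes the motion of curved dislocations up to the discretization error.

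\subsection{Sharpness of the condition on the mesh}

\begin{thm}[Instability]\label{t:inst}
\begin{itemize}
\item[\rm(i)] Let $\chi=0$, and let $\tau\in\Pi$ be a unit vector such that $H:=\int_\R\nabla_y^2K_1(s\tau)[\tau,\tau]\,ds<0$ for some $y\in\Pi\cap\tau^\perp$. Then $\ell\tau$ is unstable for all small $\ell>0$.
\item[\rm(ii)] Let $\gamma^0$ and $\gamma^\e$ be as in Theorem \ref{t:conv}, and let $\Delta t=0$. Let $\e,h\to0$ along a sequence for which $\frac h\e\partial_u\gamma^0(u_*,0)$ converges to an unstable vector for some $u_*\in\T$. For every $N\ge1$ there exist $c,C>0$ such that, for all small $h$ in this sequence, there is an initial polygon with $\max_i|X_i(0)-\gamma^0(u_i,0)|\le h^N$ for which the left-hand side of \eqref{err} with $m=1$ exceeds $c\lambda^2$ at some time $t\le Ch^2\lambda^{-2}$.
\end{itemize}
\end{thm}

\paragraph{Idea of the proof}
A wave packet near $u_*$ shows that the linearized scheme has a growth rate of at least $c\lambda/h^2$. This dominates the nonlinear terms until the polygon has changed by $c\lambda^2$ in $W^{1,\infty}$.

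\paragraph{Remarks}
The condition in (i) is the typical case. Indeed, in terms of the Fourier transform, $H=-(2\pi)^{-2}\int_{\tau^\perp}(\eta\cdot y)^2\hat K_1(\eta)[\tau,\tau]\,d\eta$, and for a smeared-out dislocation $\hat K_1[\tau,\tau]$ is a nonnegative energy density on $\tau^\perp$. For an edge dislocation in the model \eqref{ex}, the integral \eqref{Lam} can be written in terms of the modified Bessel functions $\mathsf K_0$ and $\mathsf K_1$:
\[
\Lambda(e_2,k)=(1-\nu)\big(2\mathsf K_0(k)+k\mathsf K_1(k)\big)-\frac{2}{k^2}\big(1-k\mathsf K_1(k)\big),\qquad k>0.
\]
This is negative for large $k$. The wavelength dependence of the line stiffness and the role of the core energy in it are known in the physics literature; see e.g.\ \cite{GR18}.

\paragraph{Contribution}
Apart from the marginal vectors which are neither stable nor unstable, the sign of $\sigma$ decides whether the conclusion of Theorem \ref{t:conv}(ii) holds. In particular, without a core energy, refining the mesh to a small fraction of $\e$ destroys the accuracy of the scheme.

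\subsection{Conclusion}

For smooth loops, the nodal scheme computes the law \eqref{law} to second order whichever core model is used, provided that its segments are stable. Junctions, collisions and remeshing are outside the scope of this paper, because our argument relies on a smooth reference solution. Sections \ref{s:law}, \ref{s:conv} and \ref{s:inst} prove Theorems \ref{t:law}, \ref{t:conv} and \ref{t:inst}.

\section{Proof of Theorem \ref{t:law}}\label{s:law}

In all proofs, $c$ and $C$ are positive constants independent of $\e$, $h$ and $\Delta t$, and $\|\cdot\|$ is the $L^2$ norm. Let $d(u,v)$ be the distance on $\T$, with $d=1$ between different circles. We write $\cU_M$ for the set of Lipschitz configurations with $\|\gamma\|_{W^{1,\infty}}\le M$ and $|\gamma(u)-\gamma(v)|\ge d(u,v)/M$. A $W^{1,\infty}$-neighbourhood of $\cU_M$ of fixed size lies in $\cU_{2M}$.

\subsection{Bounds on the energy and its expansion}

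Let $r_0\le\frac14$, and let $\zeta:[0,\infty)\to[0,1]$ be smooth with $\zeta=1$ on $[0,r_0/2]$ and $\zeta=0$ on $[r_0,\infty)$. We abbreviate $f_\pm:=f(u\pm r/2)$ and set
\[
a_r:=\frac{\gamma_+-\gamma_-}r=\int_{-1/2}^{1/2}\gamma'(u+sr)\,ds,\qquad
\Phi_\delta(u,r):=K_\delta(a_r)[\gamma'_+,\gamma'_-].
\]
On a single loop $K_\delta$ is symmetric, so $\Phi_\delta$ is even in $r$. Since $K_\e(ra)=K_{\e/r}(a)/r$,
\begin{equation}\label{split}
E_\e(\gamma)=\int_\T\int_0^\infty\zeta(r)\Phi_{\e/r}(u,r)\,\frac{dr}r\,du+E_\e^{\rm far}(\gamma)+\int_\T\chi(\gamma'),
\end{equation}
where $E_\e^{\rm far}$ is the first term of \eqref{E} with the weight $1-\zeta(d(u,v))$. By (A1), for $1/M\le|a|\le M$ and all $\delta\ge0$,
\begin{equation}\label{Kd}
|D^jK_\delta(a)|\le\frac C{1+\delta},\qquad |D^j(K_\delta-K_0)(a)|\le C\min\{1,\delta^2\}.
\end{equation}

\begin{lem}\label{l:bd}
Let $\gamma\in\cU_M$, and let $q_1,\dots,q_j\in[1,\infty]$ satisfy $\sum_l1/q_l=1$. Then, for Lipschitz $v_l$,
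\[
\big|D^j\cE(\gamma)[v_1,\dots,v_j]\big|\le C_{j,M}\prod_l\|v_l\|_{W^{1,q_l}}.
\]
\end{lem}

\begin{proof}
The linear maps from $\gamma'$ to $a_r$ and to $\gamma'_\pm$ have norm at most $1$ on every $L^q$. By \eqref{Kd} and H\"older's inequality, the $j$th derivative of the first term in \eqref{split} is at most $C\prod_l\|v_l'\|_{L^{q_l}}$ times $\int_0^{1/4}(r+\e)^{-1}dr\le C/\lambda$. The integrands of all other terms of $\cE$ have derivatives which are bounded uniformly in $\e$.
\end{proof}

We call a family of functionals $G$, indexed by $\e$ or $h$, \emph{regular} if $G$ is invariant under the shifts $\gamma\mapsto\gamma(\cdot+s)$ and if there is $m_0$ such that, for all $j$ and $M$,
\[
\big|D^jG(\gamma)[v_1,\dots,v_j]\big|\le C_{j,M}\prod_l\|v_l\|_{C^{m_0}}\qquad\text{for }\gamma\in\cU_M\text{ with }\|\gamma\|_{C^{m_0}}\le M.
\]
We call a family of operators $\cQ$ regular if for all $j$ and $m$ there is $m'$ such that the same bound, with $m'$ in place of $m_0$, holds for $\|D^j\cQ(\gamma)[v_1,\dots,v_j]\|_{C^m}$. In both cases $\e$ and $h$ may be taken small depending on $M$.

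\begin{lem}\label{l:grad}
If $G$ is regular, then $\nabla G$ is regular, with $m'=m+2m_0+2$.
\end{lem}

\begin{proof}
The distribution $f=D^j\nabla G(\gamma)[v_1,\dots,v_j]$ is bounded in the dual of $C^{m_0}$, and thus in $H^{-m_0-1}$. Shifting $\gamma$ and all $v_l$ by $s$ shifts $f$ by $s$. Differentiating $n$ times in $s$, we find that $\partial_u^nf$ is a sum of distributions of the same form, in which the directions are derivatives of $\gamma$ and $v_l$ of order at most $n$. For $n=m+m_0+2$ this bounds $f$ in $H^{m+1}\subset C^m$.
\end{proof}

\begin{lem}\label{l:exp}
The limit in \eqref{W} exists, and $W$ and $\e^{-2}(\cE-\cL-\lambda W)$ are regular. In particular, $\cE$ is regular.
\end{lem}

\begin{proof}
All bounds below persist under differentiation with respect to $\gamma\in C^3$. By evenness,
\[
\Phi_\delta(u,r)=\Phi_\delta(u,0)+r^2\Psi_\delta(u,r),\qquad
\Psi_\delta(u,r):=\int_0^1(1-s)(\partial_r^2\Phi_\delta)(u,sr)\,ds.
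\]
By \eqref{Kd}, $|\Psi_0|\le C$ and $|\Psi_\delta-\Psi_0|\le C\min\{1,\delta^2\}$. Hence replacing $\Psi_{\e/r}$ by $\Psi_0$ in \eqref{split} costs at most $C\int_0^1\min\{r,\e^2/r\}\,dr\le C\e^2/\lambda$. With $p=\gamma'(u)$, the term $\Phi_{\e/r}(u,0)$ contributes
\begin{align*}
\int_0^\infty\zeta(r)K_\e(rp)[p,p]\,dr&=-\int_0^\infty\zeta'(r)\int_0^rK_\e(sp)[p,p]\,ds\,dr\\
&=\psi(p)\Big(\log\frac{|p|}\e+c_\zeta\Big)+\chi_1(p)+O(\e^2),
\end{align*}
where $c_\zeta=-\int\zeta'(r)\log r\,dr$ and we used (A1). Also $E^{\rm far}_\e=E^{\rm far}_0+O(\e^2)$. This proves the regularity statements for
\begin{multline}\label{W2}
W=\int_\T\int_0^\infty\zeta(r)\big(\Phi_0(u,r)-\Phi_0(u,0)\big)\frac{dr}r\,du+E_0^{\rm far}\\
+\int_\T\psi(\gamma')\big(\log|\gamma'|+c_\zeta\big)+(\chi+\chi_1)(\gamma').
\end{multline}
If we split the integral in \eqref{W} in the same way, then $r$ runs over $r>\rho/|\gamma'(u)|+O(\rho^3)$. Since $\Phi_0(u,0)=\psi(\gamma'(u))$, the limit in \eqref{W} equals \eqref{W2}.
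\end{proof}

It follows that $\cW$ and $\cV$ are regular. The functionals $\cE$, $\cL$ and $W$ do not depend on the parametrization, so their gradients are orthogonal to $\gamma'$. Since $B$ is $1$-homogeneous, $\cV(\gamma\circ\varphi)=\cV(\gamma)\circ\varphi$ for increasing diffeomorphisms $\varphi$ of the circles. Differentiating in $\varphi$ gives
\begin{equation}\label{cov}
D\cV(\gamma)[g\gamma']=g\,\partial_u\cV(\gamma)\qquad\text{for smooth scalar functions }g.
\end{equation}

\subsection{Construction of $\gamma^\e$}

Fix $\alpha\in(0,1)$. Let $\cX=C^{2+\alpha,1+\alpha/2}$ and $\cY=C^{\alpha,\alpha/2}$ be the parabolic H\"older spaces on $\T\times[0,T]$, and let $\cX_0=\{w\in\cX:w(0)=0\}$. We use the Schauder theorem for parabolic systems \cite[Chap.~VII]{LSU68}: if the matrices $a_0,a_1,a_2$ belong to $\cY$ and the eigenvalues of $a_2$ have real parts bounded below by a positive constant, then $\partial_t-a_2\partial_u^2-a_1\partial_u-a_0$ is an isomorphism from $\cX_0$ to $\cY$.

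Let $S$ be the convolution in $u$ with $\rho^{-1}\phi(\cdot/\rho)$, where $\phi$ is a real Schwartz function with $\hat\phi=1$ near $0$. Then $\|Sv\|_\cX+\rho\|\partial_uSv\|_\cX\le C\|v\|_\cX$. If $v=O(1)$, then $Sv-v=O(\rho^N)$ for all $N$.

\begin{lem}\label{l:S}
There is a ball around $\gamma^0$ in $\cX$ on which, for all small $\rho$, the map $\gamma\mapsto\cW(S\gamma)\in\cY$ is smooth with $j$th derivative bounded by $C_j\log\frac1\rho$. The ball and $C_j$ do not depend on $\rho$.
\end{lem}

\begin{proof}
We take the ball and $\rho$ so small that $S\gamma(t)$ stays in a fixed $\cU_M$. Shifts, averages of shifts, products and compositions with smooth functions act smoothly on the algebra $\cY$, with bounded derivatives on bounded sets. This covers the factor $B^{-1}$ and the gradients of all terms in \eqref{W2} except the first. Let $F_a,F_p,F_q$ be the partial gradients of $K_0(a)[p,q]$ evaluated at $(a_r,\gamma_+',\gamma_-')$, as functions of $(u,r)$. The gradient of the first term is $\int_0^\infty\zeta(r)(\Theta_r-\Theta_0)\,dr/r$, where
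\[
\Theta_r(\gamma)(u):=-\partial_u\Big(\int_{-1/2}^{1/2}F_a(u-sr,r)\,ds+F_p(u-\tfrac r2,r)+F_q(u+\tfrac r2,r)\Big).
\]
The operator $\Theta_r$ is built from $\gamma'$ and $\gamma''$ by the operations listed above. The operator $\partial_r\Theta_r$ is built in the same way from $\gamma'$, $\gamma''$ and $\gamma'''$, and is affine in $\gamma'''$. Thus every derivative of $(\Theta_r-\Theta_0)\circ S$ is bounded by $C\min\{1,r/\rho\}$. Integration against $dr/r$ proves the lemma.
\end{proof}

Set $\rho=\e^\theta$ with $\theta\in(0,1)$. For small $w\in\cX_0$ and $\tilde\gamma:=\gamma^0+w$, let
\[
\cF(w):=\partial_t\tilde\gamma-\cV_0(\tilde\gamma)-\lambda\cW(S\tilde\gamma)-(\partial_u\gamma^0\cdot w'')\,\tilde\gamma'\in\cY.
\]
By Lemma \ref{l:S}, all derivatives of $\cF$ are bounded on a fixed ball, and those of the third term are bounded by $C_j\theta$. Without the third term, $D\cF(0)$ is a differential operator with leading coefficient
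\[
a_2=B(p)^{-1}D^2\psi(p)+p\otimes p,\qquad p=\partial_u\gamma^0.
\]
We have $a_2p=|p|^2p$. With $P$ the projection onto $\Pi\cap p^\perp$, the map induced by $a_2$ on $\Pi/\R p$ is $(PB^{-1}P)D^2\psi$. By (A2) and (A3) this is a product of two positive definite matrices, so its eigenvalues are positive. Hence the Schauder theorem applies, and we can fix $\theta$ so small that $D\cF(0)^{-1}$ exists and is bounded uniformly in $\e$. Since $\cW$ is regular, $\cF(0)=-\lambda\cW(S\gamma^0)=O(\lambda)$. For small $\e$ the inverse function theorem yields a zero $w$ of $\cF$ with $\|w\|_\cX\le C\lambda$. It is unique in a ball of fixed radius, and $D\cF(w)^{-1}$ is uniformly bounded.

To bound the higher derivatives, define $\cF_s$ as $\cF$ with $\gamma^0$ replaced by $\gamma^0(\cdot+s)$. The map $(s,w)\mapsto\cF_s(w)$ has uniformly bounded derivatives, and $\|\partial_s^m\cF_s(0)\|_\cY\le C_m\lambda$. By shift invariance and uniqueness, the small zero of $\cF_s$ is $w(\cdot+s)$. By the implicit function theorem it is a smooth function of $s$ with values in $\cX$. Differentiating $\cF_s(w(\cdot+s))=0$ repeatedly, we obtain $\|\partial_u^mw\|_\cX\le C_m\lambda$ by induction. The equation $\cF(w)=0$ and the regularity of $\cW$ then bound the time derivatives successively. Thus $w=O(\lambda)$, and
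\[
\partial_t\tilde\gamma=\cV(\tilde\gamma)+q\tilde\gamma'+O(\e^N)\quad\text{for all }N,\qquad q:=\partial_u\gamma^0\cdot w''=O(\lambda).
\]
Let $\varphi$ solve $\partial_t\varphi=-q(\varphi,t)$ with $\varphi(u,0)=u$. Then $\gamma^\e:=\tilde\gamma\circ\varphi$ satisfies \eqref{sol}. This proves Theorem \ref{t:law}.

In Section \ref{s:conv} we also need to solve the linearized equation.

\begin{lem}\label{l:lin}
Let $\gamma=\gamma^\e$ satisfy \eqref{sol}. For every family $f=O(1)$ on $\T\times[0,T]$ there exists $v=O(1)$ with $v(0)=0$ and $\partial_tv-D\cV(\gamma)v=f+O(\e^N)$ for all $N$.
\end{lem}

\begin{proof}
The operator on the left-hand side of
\[
\partial_tw-D\cV_0(\gamma)w-\lambda D\cW(S\gamma)Sw-(\gamma'\cdot w'')\gamma'=f
\]
is within distance $C\lambda$ of $D\cF(0)$. Hence there is a solution $w$ which is bounded in $\cX_0$. Shifting $\gamma$ and $f$ as above shows that $w=O(1)$, so we may remove $S$ at the cost of $O(\e^N)$. Let $g:=-\int_0^t\gamma'\cdot w''\,dt$. By \eqref{cov} and \eqref{sol},
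\[
\partial_t(g\gamma')-D\cV(\gamma)[g\gamma']=-(\gamma'\cdot w'')\gamma'+g\,\partial_u\big(\partial_t\gamma-\cV(\gamma)\big)=-(\gamma'\cdot w'')\gamma'+O(\e^N).
\]
Thus $v:=w+g\gamma'$ has the stated properties.
\end{proof}

\section{Proof of Theorem \ref{t:conv}}\label{s:conv}

Throughout this section $\e\le Ch$. We write $I^s\gamma$ for the polygon which interpolates $\gamma$ on $s+h\Z$, and $I:=I^0$. For smooth $v$ and polygonal $e$ we have the standard estimates
\begin{gather}
\|I^sv-v\|_{L^\infty}+h\|I^sv-v\|_{W^{1,\infty}}\le Ch^2\|v\|_{C^2},\label{interp}\\
h\|e\|_{H^1}+h^{1/2}\|e\|_{L^\infty}+h^{3/2}\|e\|_{W^{1,\infty}}\le C\|e\|.\label{inv}
\end{gather}

\subsection{Consistency}

For smooth $\gamma$, let $\cV_h(\gamma)(u)$ be the velocity which \eqref{Vh} assigns to the node $u$ of the polygon $I^u\gamma$, and define $B_h(\gamma)(u)$ likewise. Then $\cV_h(\gamma)(u_i)=\cV_h(I\gamma)_i$.

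\begin{lem}\label{l:cons}
The family $h^{-2}(\cV_h-\cV)$ is regular.
\end{lem}

\begin{proof}
The functional $\cE_h(\gamma):=\frac1h\int_0^h\cE(I^s\gamma)\,ds$ is shift invariant, and
\[
D\cE_h(\gamma)[v]=\int_0^h\sum_i\frac1h\frac{\partial\cE}{\partial X_i}(I^s\gamma)\cdot v(s+u_i)\,ds.
\]
Therefore $\cV_h=-B_h^{-1}\nabla\cE_h$. With $\eta=I^s\gamma-\gamma$, Taylor's formula gives
\[
\cE(I^s\gamma)-\cE(\gamma)=\int_\T\nabla\cE(\gamma)\cdot\eta\,du+\int_0^1(1-t)D^2\cE(\gamma+t\eta)[\eta,\eta]\,dt.
\]
Note that $\eta$ is linear in $\gamma$. After any number of differentiations in $\gamma$, the first term therefore still contains one factor of the form $I^sv-v$, and the second term contains two. We bound the first term by Lemmas \ref{l:grad} and \ref{l:exp}, and the second by Lemma \ref{l:bd}. Then \eqref{interp} shows that $h^{-2}(\cE_h-\cE)$ is regular. By Lemmas \ref{l:grad} and \ref{l:exp} and $\e\le Ch$, so is $h^{-2}\nabla(\cE_h-\cL-\lambda W)$. Finally, $B_h(\gamma)=\frac12\sum_\pm B\big(\int_0^1\gamma'(\cdot\pm th)\,dt\big)$ is smooth and even in $h$, so $h^{-2}(B_h(\gamma)-B(\gamma'))$ is regular.
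\end{proof}

\begin{lem}\label{l:high}
For every $N$ there exists $\bar\gamma=\gamma^\e+O(h^2)$ with $\bar\gamma(0)=\gamma^0(0)$ such that $\bar X:=I\bar\gamma$ satisfies \eqref{scheme} up to a residual bounded by $C_Nh^{2N}$.
\end{lem}

\begin{proof}
Write $2\tanh(x/2)=\sum_jc_jx^{2j+1}$, and let $\cT:=\sum_{j<N}c_j\Delta t^{2j}\partial_t^{2j+1}$, so that $\cT=\partial_t$ if $\Delta t=0$. Since $e^x-1=(e^x+1)\tanh(x/2)$, Taylor's formula gives for $\gamma=O(1)$ and $\Delta t>0$ that
\[
\frac{\gamma(t+\Delta t)-\gamma(t)}{\Delta t}=\frac{\cT\gamma(t+\Delta t)+\cT\gamma(t)}2+O(\Delta t^{2N}).
\]
It thus suffices to achieve $\cR(\bar\gamma)=O(h^{2N})$, where $\cR(\gamma):=\cT\gamma-\cV_h(\gamma)$. By Lemma \ref{l:cons} and $\Delta t\le h$,
\[
\cR(\gamma)=\partial_t\gamma-\cV(\gamma)+h^2\cQ(\gamma),
\]
where $\cQ$ is regular with respect to the norms of $C^m(\T\times[0,T])$. We start from $\gamma_1:=\gamma^\e$, for which $\cR(\gamma_1)=O(h^2)$. Suppose that $\gamma_l=\gamma^\e+O(h^2)$ and $\cR(\gamma_l)=h^{2l}f$ with $f=O(1)$. Take $v$ from Lemma \ref{l:lin}, and set $\gamma_{l+1}:=\gamma_l-h^{2l}v$. Then
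\[
\cR(\gamma_{l+1})=h^{2l}\big(f-\partial_tv+D\cV(\gamma^\e)v\big)+O(h^{2l+2})=O(h^{2l+2}).
\]
We take $\bar\gamma:=\gamma_N$.
\end{proof}

\subsection{Straight polygons}

Polarizing \eqref{J} shows that $J_\e(r,p)[p,\cdot]=0$, and $D^2\chi(p)p=0$ by homogeneity. Hence these forms only see the components normal to $p$. By (A1), for $1/M\le|p|\le M$,
\begin{equation}\label{Jbd}
|D^jK_\e(x)|\le C(|x|+\e)^{-1-j},\qquad |J_\e(r,p)|+|\partial_pJ_\e(r,p)|\le C(r+\e)^{-3}.
\end{equation}
Euler's identities $\nabla_p\nabla_yK_0(p)=-2\nabla_yK_0(p)$ and $\nabla_p^2K_0(p)=2K_0(p)$ give
\[
r^3J_0(r,p)[y,y]=\big(\nabla_y^2K_0[p,p]+4\nabla_yK_0[p,y]+2K_0[y,y]\big)(p)=D^2\psi(p)[y,y].
\]
For unit vectors $\tau$ and $s\ge1$ we have $|J_1-J_0|(s,\tau)\le Cs^{-5}$. Thus (A2) provides $s_*$ such that
\begin{equation}\label{Jpos}
J_1(s,\tau)\ge cs^{-3}\quad\text{on }\Pi\cap\tau^\perp\qquad\text{for all }s\ge s_*.
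\end{equation}

Let $\Lambda_\ell$ be given by \eqref{Lam} with the integral restricted to $(0,\ell)$. For $R\ge1$, let $\sigma_R$ be given by \eqref{sig} with $\Lambda_{R|z|}$ in place of $\Lambda$. It is continuous in $(z,\xi)$, including at $\xi=0$. For $w\in L^2$ we set $w_r(u):=\int_{u-r/2}^{u+r/2}w$ and
\begin{equation}\label{QR}
Q^R_p[w]:=\int\Big(\int_0^{Rh}J_\e(r,p)[w_r,w_r]\,dr+D^2\chi(p)[w,w]\Big)du.
\end{equation}
For constant $p$ and $z=hp/\e$, this form on $L^2(\R)$ has the Fourier multiplier $\eta\mapsto|p|^{-1}\Lambda_{R|z|}(p/|p|,\e\eta/|p|)$. Suppose that $w$ has compact support and equals $w^j$ on $(jh,(j+1)h)$, and let $\hat w(\xi)=\sum_jw^je^{-\mathrm ij\xi}$. Plancherel's theorem with $h\eta\in\xi+2\pi\Z$ gives
\begin{equation}\label{planch}
Q_p^R[w]=\frac h{2\pi|p|}\int_{-\pi}^\pi\sigma_R(z,\xi)\big[\hat w,\overline{\hat w}\big]\,d\xi,\qquad
\|w\|^2=\frac h{2\pi}\int_{-\pi}^\pi|\hat w|^2\,d\xi.
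\end{equation}

\begin{lem}\label{l:sym}
Theorem \ref{t:conv}(i) holds. Moreover, given $\cZ$, there exist $R\ge1$, $\beta\in(0,\frac12)$ and $c>0$ such that every $z$ in $\cZ_\beta:=\{z\in\Pi:|z-z_0|\le\beta|z_0|\text{ for some }z_0\in\cZ\}$ satisfies
\[
R|z|\ge s_*\qquad\text{and}\qquad\sigma_R(z,\xi)\ge c\log(2+|z|)\quad\text{on }\Pi\cap z^\perp\text{ for all }|\xi|\le\pi.
\]
\end{lem}

\begin{proof}
We have $|2\sin(ks/2)/k|\le s$, and $2\sin(ks/2)/k\ge2s/\pi$ for $s\le\pi/|k|$. By \eqref{Jpos}, $\Lambda_\ell$ is therefore nondecreasing in $\ell\ge s_*$, and
\[
\Lambda_\ell(\tau,k)\ge c\log^+\min\{\ell,\pi/|k|\}-C\qquad\text{for all }\ell\text{ and }k.
\]
The weights in \eqref{sig} add up to $1$, and the weight of $j=0$ is at least $4/\pi^2$. Hence
\begin{equation}\label{siglow}
\sigma_R(z,\xi)\ge c\log\big(|z|\min\{R,\pi/|\xi|\}\big)-C\ge c\log|z|-C,
\end{equation}
with constants which depend only on $K_1$, $\chi$ and $\Pi$. Letting $R\to\infty$ proves (i). The same bound proves the second claim for large $|z|$ and all $R\ge1$.

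It remains to treat a compact subset of $\cZ$. There, for large $R$, the least eigenvalue of $\sigma_R(z,\xi)$ on $\Pi\cap z^\perp$ is continuous in $(z,\xi)$ and nondecreasing in $R$. At each $(z,\xi)$ it is eventually positive: for $\xi\ne0$ because $z$ is stable, and for $\xi=0$ by \eqref{siglow}. By compactness one $R$ gives a uniform positive bound, and by continuity this bound extends to a neighbourhood.
\end{proof}

\subsection{The second variation at a smooth configuration}

For $n\in H^1(\T)$ we set
\[
Q(n):=\int_\T\int_0^\infty\zeta(r)J_\e(r,\gamma'(u))[n_+-n_-,n_+-n_-]\,dr\,du+\int_\T D^2\chi(\gamma')[n',n'].
\]

\begin{lem}\label{l:hess}
Let $\gamma\in\cU_M$ with $\|\gamma\|_{C^3}\le M$, and let $r_0$ be small. Then
\[
\big|D^2\cE(\gamma)[n,n]-\lambda Q(n)\big|\le C\lambda r_0\|n'\|^2+C'\|n\|\|n\|_{H^1},
\]
where $C$ is independent of $r_0$.
\end{lem}

\begin{proof}
By density we may assume that $n$ is smooth. The second variations of $E^{\rm far}_\e$ and $\int A(\gamma)\cdot\gamma'$ are bounded by $C'\|n\|\|n\|_{H^1}$; in the term which contains both $n'(u)$ and $n'(v)$ we first integrate by parts in $v$. The core energy gives the last term of $Q$.

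Let $y(u,r):=n_+-n_-$, so that $\|y(\cdot,r)\|\le r\|n'\|$. The second variation of the first term in \eqref{split} is the integral against $\zeta\,dr\,du$ of
\[
\nabla_y^2K_\e[\gamma_+',\gamma_-']+2\nabla_yK_\e[n_+',\gamma_-']+2\nabla_yK_\e[\gamma_+',n_-']+2K_\e[n_+',n_-'],
\]
with the kernels evaluated at $\gamma_+-\gamma_-$. We replace $\gamma_\pm'$ by $p:=\gamma'(u)$, and $\gamma_+-\gamma_-$ by $rp$. By \eqref{Jbd} this changes the integral by at most $C\int_0^{r_0}r(r+\e)^{-1}dr\,\|n'\|^2\le Cr_0\|n'\|^2$. Since $n_\pm'=\partial_ry\pm\frac12\partial_uy$ and $\partial_r^2y=\frac14\partial_u^2y$, the new integrand equals
\[
\nabla_y^2K_\e[p,p]+4\nabla_yK_\e[p,\partial_ry]+K_\e:\big(\partial_r^2-\tfrac14\partial_u^2\big)(y\otimes y).
\]
The middle term is linear in $y\otimes\partial_ry$. With $a\wedge b:=a\otimes b-b\otimes a$, direct differentiation shows that
\[
y\otimes\partial_ry=\tfrac12\partial_r(y\otimes y)+\tfrac14\partial_uZ,\qquad
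Z(u,r):=\int_{u-r/2}^{u+r/2}(n(v)-n_-)\wedge n'(v)\,dv.
\]
Moreover, $\int_\T|Z|\,du\le Cr^2\|n'\|^2$.

We now integrate by parts to remove all derivatives from $y\otimes y$ and $Z$. There are no boundary terms, because $y(u,0)=0$. The terms in which all $r$-derivatives fall on the kernels add up, together with $\nabla_y^2K_\e[p,p]$, to $J_\e(r,p)[y,y]$. The terms with a derivative of $\zeta$ are bounded by $C'\|n\|^2$. The terms with $u$-derivatives are bounded by
\[
C\int_0^{r_0}\int_\T\Big(\frac{|y|^2}{r+\e}+\frac{|Z|}{(r+\e)^2}\Big)du\,dr\le Cr_0\|n'\|^2.\qedhere
\]
\end{proof}

\subsection{Stability at an inscribed polygon}

In this section $\gamma\in\cU_M$ is smooth, $X=I\gamma$, and $h$ is small. The constants depend only on $M$, on $\cZ$, and on a fixed number of derivatives of $\gamma$. We decompose a polygonal variation as
\[
e=g\gamma'+n,\qquad n\perp\gamma'.
\]
The functions $g$ and $n$ are Lipschitz, and $h\|g\|_{H^1}+h\|n\|_{H^1}\le C\|e\|$ by \eqref{inv}. We call a quantity \emph{negligible} if it is bounded by $C\|e\|(\|e\|+\|n'\|)$.

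\begin{lem}\label{l:tan}
The difference $D^2\cE(X)[e,e]-D^2\cE(\gamma)[n,n]$ is negligible.
\end{lem}

\begin{proof}
Let $\eta=X-\gamma$, so that $\|\eta\|_{W^{1,\infty}}\le Ch$. Derivatives of $\cE$ without an argument are taken at $\gamma$. By Lemma \ref{l:bd} and \eqref{inv},
\[
\big|D^2\cE(X)[e,e]-D^2\cE[e,e]-D^3\cE[e,e,\eta]\big|\le Ch^2\|e\|_{H^1}^2\le C\|e\|^2.
\]
The gradient $f:=\nabla\cE(\gamma)$ is bounded in $C^1$ and orthogonal to $\gamma'$. Differentiating the identity $D\cE(\gamma)[\varphi\gamma']=0$ twice in $\gamma$, we get for smooth $\varphi,v,w$ that
\begin{equation}\label{noether}
D^2\cE[\varphi\gamma',v]=-\int_\T\varphi f\cdot v',\qquad
D^3\cE[\varphi\gamma',v,w]=-D^2\cE[\varphi w',v]-D^2\cE[\varphi v',w].
\end{equation}
By Lemma \ref{l:bd}, the first identity extends to $\varphi,v\in H^1$. Using $f\cdot\gamma'=0$, we find that
\[
D^2\cE[e,e]-D^2\cE[n,n]=D^2\cE[g\gamma',g\gamma'+2n]=-\int_\T gf\cdot(g\gamma''+2n')
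\]
is negligible.

Next, $D^3\cE[e,e,\eta]=D^3\cE[n,e+g\gamma',\eta]+D^3\cE[g\gamma',g\gamma',\eta]$. The first term is at most $Ch\|n\|_{H^1}\|e\|_{H^1}$, which is negligible. For the second term, suppose for the moment that $g$ and $\eta$ are smooth. Then \eqref{noether} gives
\begin{align*}
D^3\cE[g\gamma',g\gamma',\eta]
&=-D^2\cE[g\gamma',g\eta']-D^2\cE[gg'\gamma',\eta]-D^2\cE[g^2\gamma'',\eta]\\
&=\int_\T gf\cdot(g\eta')'+\int_\T gg'f\cdot\eta'-D^2\cE[g^2\gamma'',\eta]\\
&=-\int_\T g^2f'\cdot\eta'-D^2\cE[g^2\gamma'',\eta].
\end{align*}
By Lemma \ref{l:bd}, the first and the last expression are continuous in $g,\eta\in W^{1,3}$, so they also agree for Lipschitz $g$ and $\eta$. The last expression is bounded by
\[
C\|g^2\|_{W^{1,1}}\|\eta\|_{W^{1,\infty}}\le Ch\|g\|\|g\|_{H^1}\le C\|e\|^2.\qedhere
\]
\end{proof}

\begin{lem}\label{l:gar}
Let $h\gamma'/\e\in\cZ_\beta$ on $\T$, and set $L:=\log(2+h/\e)$. Then, up to a negligible term,
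\[
D^2\cE(\gamma)[n,n]\ge c\lambda L\|n'\|^2.
\]
\end{lem}

\begin{proof}
Take $R$ from Lemma \ref{l:sym}, and let $Q^R$ be the form \eqref{QR} on $L^2(\T)$ with $p=\gamma'(u)$. By \eqref{Jpos}, $J_\e(r,\gamma')\ge0$ for $r\ge Rh$. Hence $Q(n)\ge Q^R[n']$ as soon as $Rh\le r_0/2$. By \eqref{Jbd}, $|Q^R[w]|\le CL\|w\|^2$, and this bound also holds with absolute values inside all integrals.

On each segment $(u_i,u_{i+1})$, let $w$ be the component of the constant vector $e'$ normal to $\gamma'(u_i)$. Then $\|n'-w\|\le C(\|e\|+h\|e'\|)\le C\|e\|$. Take a smooth partition $\sum_l\varphi_l^2=1$ with bounded overlap, with supports of length at most $h^{1/2}$ and with $|\varphi_l'|\le Ch^{-1/2}$. On each segment we replace $\varphi_l$ by its value at the left node. For $|v-\tilde v|\le Rh$,
\[
\Big|1-\sum_l\varphi_l(v)\varphi_l(\tilde v)\Big|=\frac12\sum_l|\varphi_l(v)-\varphi_l(\tilde v)|^2\le Ch.
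\]
Therefore $Q^R[w]\ge\sum_lQ^R[\varphi_lw]-ChL\|w\|^2$.

Let $p_l$ be a value of $\gamma'$ on the support of $\varphi_l$. By \eqref{Jbd}, replacing $Q^R[\varphi_lw]$ by $Q^R_{p_l}[\varphi_lw]$ costs at most $Ch^{1/2}L\|\varphi_lw\|^2$. The component of $\varphi_lw$ along $p_l$ has norm at most $Ch^{1/2}\|\varphi_lw\|$. Thus \eqref{planch} and Lemma \ref{l:sym} give $Q^R_{p_l}[\varphi_lw]\ge cL\|\varphi_lw\|^2$. Summing over $l$, we get $Q^R[w]\ge cL\|w\|^2$ for small $h$. By Young's inequality,
\[
Q(n)\ge Q^R[n']\ge cL\|n'\|^2-CL\|e\|^2,
\]
with $c$ independent of $r_0$. Since $L\ge\log2$ and $\lambda L\le C$, the claim follows from Lemma \ref{l:hess} for a small fixed $r_0$.
\end{proof}

The inner product $\langle d,e\rangle_X:=h\sum_iB_h(X)_id_i\cdot e_i$ defines a norm $\|\cdot\|_X$ on polygonal variations which is equivalent to $\|\cdot\|$, uniformly in $h$. For polygons $Y,\tilde Y$ in a small fixed $W^{1,\infty}$-ball around $X$, we have in the operator norm of $L^2$ that
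\begin{equation}\label{lip}
\|D\cV_h(Y)\|\le Ch^{-2},\qquad
\|D\cV_h(Y)-D\cV_h(\tilde Y)\|\le Ch^{-2}\|Y-\tilde Y\|_{W^{1,\infty}}.
\end{equation}
Indeed, for $G_i:=h^{-1}\partial\cE/\partial X_i$, Lemma \ref{l:bd} and \eqref{inv} give
\begin{gather*}
|G_i|\le Ch^{-1},\qquad |DG[v]_i|\le Ch^{-1}\|v\|_{W^{1,\infty}},\\
\|DG[e]\|\le Ch^{-2}\|e\|,\qquad \|D^2G[v,e]\|\le Ch^{-2}\|v\|_{W^{1,\infty}}\|e\|.
\end{gather*}
As $B_h^{-1}$ is a smooth function of the two adjacent slopes, \eqref{lip} follows from the product rule.

\begin{prop}\label{p:stab}
Let $h\gamma'/\e\in\cZ_\beta$ on $\T$. There is $\omega=C\log\frac1h$ such that all polygons $Y,\tilde Y$ within distance $h^4$ of $X$ in $\|\cdot\|_X$ satisfy
\[
\big\langle\cV_h(Y)-\cV_h(\tilde Y),Y-\tilde Y\big\rangle_X\le\omega\|Y-\tilde Y\|_X^2.
\]
\end{prop}

\begin{proof}
Differentiating \eqref{Vh} gives
\begin{equation}\label{DV}
\langle D\cV_h(X)e,\tilde e\rangle_X=-D^2\cE(X)[e,\tilde e]-h\sum_i\big(DB_h(X)[e]\,\cV_h(X)\big)_i\cdot\tilde e_i.
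\end{equation}
Take $\tilde e=e$ and $v:=\cV(\gamma)$. We rearrange the sum by segments and use Lemma \ref{l:cons}. Up to an error $Ch\|e'\|\|e\|\le C\|e\|^2$, it equals $\int_\T DB(\gamma')[e']v\cdot e$. Here $e'=g'\gamma'+g\gamma''+n'$, and the last two summands give negligible terms. Since $DB(p)[p]=B(p)$ and $B(\gamma')v\perp\gamma'$, the first summand gives
\[
\int_\T g'\,B(\gamma')v\cdot n=-\int_\T g\,\big(B(\gamma')v\cdot n\big)',
\]
which is negligible too. Lemmas \ref{l:tan} and \ref{l:gar} now yield
\[
\langle D\cV_h(X)e,e\rangle_X\le-c\lambda L\|n'\|^2+C\|e\|(\|e\|+\|n'\|)\le\frac C{\lambda L}\|e\|^2.
\]
Moreover, $(\lambda L)^{-1}=(\log\frac1h+\log\frac h\e)/L\le C\log\frac1h$. Finally, \eqref{lip} and \eqref{inv} show that $\|D\cV_h(Y)-D\cV_h(X)\|\le Ch^{1/2}$ on the given ball. Integration along the segment from $\tilde Y$ to $Y$ completes the proof.
\end{proof}

\subsection{The error estimate}

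Take $\bar\gamma$ and $\bar X$ from Lemma \ref{l:high}, with $N$ to be chosen. We have $\bar\gamma=\gamma^0+O(\lambda+h^2)$. Let $h$ be small depending on $N$. Then $h\bar\gamma'/\e\in\cZ_\beta$ by \eqref{mesh}, and the finitely many norms of $\bar\gamma$ which enter Proposition \ref{p:stab} exceed those of $\gamma^0$ by at most $1$. Hence Proposition \ref{p:stab} holds at each $\bar X(t)$ \emph{with a constant independent of $N$}. The same is true for the bound $|\frac d{dt}B_h(\bar X)|\le C$. We write $\|\cdot\|_t:=\|\cdot\|_{\bar X(t)}$, $d:=X-\bar X$ and
\[
Z_t(d):=\cV_h(\bar X(t)+d)-\cV_h(\bar X(t)).
\]
We claim that there is $C_1$ independent of $N$ such that the solution exists up to time $T$ and
\begin{equation}\label{gron}
\|d(t)\|_t\le h^{-C_1}\big(\|d(0)\|+C_Nh^{2N}\big),
\end{equation}
provided that the right-hand side is smaller than $h^4$.

\paragraph{The case $\Delta t=0$.}
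As long as $\|d\|_t\le h^4$, we have $\frac d{dt}\|d\|_t^2\le(2\omega+C)\|d\|_t^2+C_Nh^{2N}\|d\|_t$. Since $e^{\omega T}=h^{-CT}$, Gronwall's lemma and a continuation argument give \eqref{gron}.

\paragraph{The case $\Delta t>0$.}
For small $h$ we have $\omega\Delta t\le1$. Let $y(t):=d(t)-\frac{\Delta t}2Z_t(d(t))$. The scheme reads
\begin{equation}\label{ystep}
y(t+\Delta t)=d(t)+\tfrac{\Delta t}2Z_t(d(t))+\Delta t\,r(t),\qquad\|r(t)\|\le C_Nh^{2N}.
\end{equation}
If $\|d\|_t\le h^4$, then Proposition \ref{p:stab} gives $\langle y,d\rangle_t\ge\frac12\|d\|_t^2$. Thus $\|d\|_t\le2\|y\|_t$, and
\[
\big\|d+\tfrac{\Delta t}2Z_t(d)\big\|_t^2=\|y\|_t^2+2\Delta t\langle Z_t(d),d\rangle_t\le(1+8\omega\Delta t)\|y\|_t^2.
\]
Conversely, let $\|y\|_t\le h^4/2$. Then $\langle d-\frac{\Delta t}2Z_t(d)-y,d\rangle_t\ge0$ on the sphere $\|d\|_t=h^4$. By Brouwer's theorem, $d-\frac{\Delta t}2Z_t(d)=y$ has a solution in the ball, and by Proposition \ref{p:stab} it is unique there. Hence \eqref{ystep} can be iterated as long as $\|y\|_t\le h^4/2$, and
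\[
\|y(t+\Delta t)\|_{t+\Delta t}\le(1+C\omega\Delta t)\|y(t)\|_t+C_N\Delta t\,h^{2N}.
\]
By \eqref{lip}, $\|y(0)\|\le Ch^{-1}\|d(0)\|$. The discrete Gronwall lemma gives \eqref{gron}.

\medskip
Finally, we choose $N_0:=2N\ge C_1+m+5$. The right-hand side of \eqref{gron} is then at most $Ch^{m+5}$, which is smaller than $h^4$ for small $h$. By \eqref{inv}, $\max_i|D_h^jd(u_i)|\le Ch^{-j-1/2}\|d\|\le Ch^2$ for $j\le m$. Together with $\bar\gamma-\gamma^\e=O(h^2)$, this proves \eqref{err}.

\section{Proof of Theorem \ref{t:inst}}\label{s:inst}

\paragraph{Part (i).}
By the Riemann--Lebesgue lemma and the evenness of $J_1$ in $s$,
\[
\lim_{|k|\to\infty}k^2\Lambda(\tau,k)[y,y]=\int_\R J_1(s,\tau)[y,y]\,ds=H.
\]
The last equality holds because the second and third terms in \eqref{J} are derivatives in $s$. Since $k^2\Lambda$ is bounded, \eqref{sig} gives
\[
\lim_{\ell\to0}\ell^{-2}\sigma(\ell\tau,\pi)[y,y]=\sum_{j\in\Z}\frac{4H}{(\pi+2\pi j)^4}=\frac H{12}<0.
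\]

\paragraph{Part (ii).}
Let $z_*$ be the unstable limit, $\gamma:=\gamma^0(0)$ and $X^*:=I\gamma$. Since $h/\e$ has a positive limit, $1/\lambda$ is comparable to $\log\frac1h$.

We first find a direction in which the second variation is negative. Let $f:\R\to\Pi$ be compactly supported and affine between the integers, and let $\hat f$ be the Fourier series of its nodal values. Let $q(f)$ be the form $Q^\infty_{z_*}[f']$ from \eqref{QR} with $h=\e=1$. Since $\xi^2\sigma_R(z_*,\xi)$ is bounded uniformly in $R$ and $\xi$, we can let $R\to\infty$ in \eqref{planch} to get
\[
q(f)=\frac1{2\pi|z_*|}\int_{-\pi}^\pi|e^{\mathrm i\xi}-1|^2\sigma(z_*,\xi)\big[\hat f,\overline{\hat f}\big]\,d\xi.
\]
The symbol is even in $\xi$, continuous for $\xi\ne0$, and negative in some direction at some $\xi_*$. We take for $\hat f$ this direction times a real even trigonometric polynomial concentrated near $\pm\xi_*$. Then $q(f)<0$.

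Let $u_i$ be the node nearest to $u_*$, and set $e(u):=f((u-u_i)/h)$. Then $\|e\|^2$ is of order $h$, and $\|e'\|^2$ is of order $1/h$. Rescaling $u-u_i$ and $r$ by $h$, and using \eqref{Jbd} for dominated convergence, we obtain $\e Q(e)\to q(f)$. By Lemma \ref{l:bd}, replacing $\gamma$ by $X^*$ changes $D^2\cE[e,e]$ by at most $Ch\|e\|_{H^1}^2\le C$. Lemma \ref{l:hess} with a small fixed $r_0$ then gives, for small $h$,
\[
D^2\cE(X^*)[e,e]\le\lambda Q(e)+C\lambda r_0h^{-1}+C'\le-c\lambda h^{-2}\|e\|^2.
\]
Define the self-adjoint operator $\mathcal A$ by $\langle\mathcal Ae,\tilde e\rangle_{X^*}=-D^2\cE(X^*)[e,\tilde e]$. Its largest eigenvalue satisfies $\omega_*\ge c\lambda h^{-2}$. Let $d_0$ be a corresponding eigenvector with $\|d_0\|_{W^{1,\infty}}=h^N$, and define $t_*$ by $e^{\omega_*t_*}\|d_0\|_{X^*}=1$. By \eqref{inv}, $t_*\le C_Nh^2\lambda^{-2}$.

Let $\delta:=c_N\lambda^2$, with $c_N$ to be chosen. Suppose that the two solutions of \eqref{scheme} which start from $X^*$ and from $X^*+d_0$ both stay within distance $\delta$ of $X^*$ in $W^{1,\infty}$ up to time $t_*$. By \eqref{DV} and Lemma \ref{l:cons}, $\|D\cV_h(X^*)-\mathcal A\|\le C/h$. Together with \eqref{lip}, this shows that the difference $d$ of the two solutions satisfies
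\[
\Big\|\frac{d}{dt}d-\mathcal Ad\Big\|_{X^*}\le\vartheta\|d\|_{X^*},\qquad\vartheta:=C(h^{-1}+\delta h^{-2}).
\]
Duhamel's formula and Gronwall's lemma give $\|d(t)\|_{X^*}\le e^{(\omega_*+\vartheta)t}\|d_0\|_{X^*}$, and then
\[
\big\|d(t_*)-e^{\omega_*t_*}d_0\big\|_{X^*}\le e^{\vartheta t_*}-1.
\]
For $c_N$ and $h$ small we have $\vartheta t_*\le\frac14$, and thus $\|d(t_*)\|_{X^*}\ge\frac12$. This contradicts $\|d\|_{X^*}\le C\delta$. Hence one of the two solutions is at distance $\delta$ from $X^*$ at some time $t\le t_*$. Since $\|I\gamma^\e(t)-X^*\|_{W^{1,\infty}}\le Ct_*\le\delta/2$ for small $h$, Theorem \ref{t:inst} follows.

\begin{thebibliography}{99}\small

\bibitem{ACMR06} O.~Alvarez, E.~Carlini, R.~Monneau and E.~Rouy. A convergent scheme for a non local Hamilton Jacobi equation modelling dislocation dynamics. \emph{Numer. Math.} 104 (2006), 413--444.

\bibitem{Ang90} S.~B.~Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.

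\bibitem{ACT07} A.~Arsenlis, W.~Cai, M.~Tang, M.~Rhee, T.~Oppelstrup, G.~Hommes, T.~G.~Pierce and V.~V.~Bulatov. Enabling strain hardening simulations with dislocation dynamics. \emph{Modelling Simul. Mater. Sci. Eng.} 15 (2007), 553--595.

\bibitem{Bai26} G.~Bai. Stabilization and optimal $L^2$ convergence of Dziuk's method with piecewise linear parametric finite elements for curve-shortening flow. arXiv:2607.26290.

\bibitem{BC06} V.~V.~Bulatov and W.~Cai. \emph{Computer Simulations of Dislocations}. Oxford University Press, 2006.

\bibitem{CAWB06} W.~Cai, A.~Arsenlis, C.~R.~Weinberger and V.~V.~Bulatov. A non-singular continuum theory of dislocations. \emph{J. Mech. Phys. Solids} 54 (2006), 561--587.

\bibitem{CGO15} S.~Conti, A.~Garroni and M.~Ortiz. The line-tension approximation as the dilute limit of linear-elastic dislocations. \emph{Arch. Ration. Mech. Anal.} 218 (2015), 699--755.

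\bibitem{DFM08} F.~Da~Lio, N.~Forcadel and R.~Monneau. Convergence of a non-local eikonal equation to anisotropic mean curvature motion. Application to dislocation dynamics. \emph{J. Eur. Math. Soc.} 10 (2008), 1061--1104.

\bibitem{DN21} K.~Deckelnick and R.~N\"urnberg. A novel finite element approximation of anisotropic curve shortening flow. arXiv:2110.04605.

\bibitem{DKP21} L.~De~Luca, A.~Kubin and M.~Ponsiglione. Convergence of supercritical fractional flows to the mean curvature flow. arXiv:2102.13041.

\bibitem{DeT83} D.~M.~DeTurck. Deforming metrics in the direction of their Ricci tensors. \emph{J. Differential Geom.} 18 (1983), 157--162.

\bibitem{Dzi94} G.~Dziuk. Convergence of a semi-discrete scheme for the curve shortening flow. \emph{Math. Models Methods Appl. Sci.} 4 (1994), 589--606.

\bibitem{Dzi99} G.~Dziuk. Discrete anisotropic curve shortening flow. \emph{SIAM J. Numer. Anal.} 36 (1999), 1808--1830.

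\bibitem{FGW21} I.~Fonseca, J.~Ginster and S.~Wojtowytsch. On the motion of curved dislocations in three dimensions: simplified linearized elasticity. \emph{SIAM J. Math. Anal.} 53 (2021); arXiv:2003.07876.

\bibitem{For08} N.~Forcadel. An error estimate for a new scheme for mean curvature motion. \emph{SIAM J. Numer. Anal.} 46 (2008), 2715--2741.

\bibitem{GB76} S.~D.~Gavazza and D.~M.~Barnett. The self-force on a planar dislocation loop in an anisotropic linear-elastic medium. \emph{J. Mech. Phys. Solids} 24 (1976), 171--185.

\bibitem{GR18} P.-A.~Geslin and D.~Rodney. Thermal fluctuations of dislocations reveal the interplay between their core energy and long-range elasticity. \emph{Phys. Rev. B} 98 (2018), 174115.

\bibitem{HSRC20} Y.~Hu, B.~A.~Szajewski, D.~Rodney and W.~A.~Curtin. Atomistic dislocation core energies and calibration of non-singular discrete dislocation dynamics. \emph{Modelling Simul. Mater. Sci. Eng.} 28 (2020), 015005.

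\bibitem{Hud18} T.~Hudson. An existence result for Discrete Dislocation Dynamics in three dimensions. arXiv:1806.00304.

\bibitem{JSZ24} W.~Jiang, C.~Su and G.~Zhang. Convergence analysis of three semi-discrete numerical schemes for nonlocal geometric flows including perimeter terms. arXiv:2405.07690.

\bibitem{LSU68} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov and N.~N.~Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{Li20} B.~Li. Convergence of Dziuk's linearly implicit parametric finite element method for curve shortening flow. \emph{SIAM J. Numer. Anal.} 58 (2020), 2315--2333.

\bibitem{vM21} P.~van~Meurs. Expansions for the linear-elastic contribution to the self-interaction force of dislocation curves. arXiv:2103.07826.

\bibitem{Poz07} P.~Pozzi. Anisotropic curve shortening flow in higher codimension. \emph{Math. Methods Appl. Sci.} 30 (2007), 1243--1281.

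\bibitem{Str64} G.~Strang. Accurate partial difference methods II. Non-linear problems. \emph{Numer. Math.} 6 (1964), 37--46.

\end{thebibliography}

\end{document}
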